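\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IQbar}{\overline{\mathbb Q}}
\newcommand{\Kbar}{\overline K}
\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IP}{\mathbb P}
\newcommand{\IA}{\mathbb A}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\begin{document}
\title[Heights of jets and tangencies of sections]{Heights of Jets in Families
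of Abelian Varieties and Tangencies of Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G10, 11G50, 14G05, 14K15}

\begin{abstract}
Let $X$ be a closed subscheme of an abelian scheme over a curve over $\IQbar$.
Suppose that the abelian scheme has no isotrivial factor and that the generic
fiber of $X$ contains no coset of positive dimension. We prove a height
inequality at the points where a section has contact of order greater than $k$
with $X$. The integer $k$ is independent of the Mordell--Weil rank, and $k=1$
if the generic fiber of $X$ is smooth with ample cotangent bundle. In the
absence of elliptic factors we deduce that all such contacts, for all sections
not contained in $X$, lie in finitely many fibers. The corresponding question
for simple intersections is not settled here.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

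In 1983, Silverman \cite{Silverman} proved his Specialization Theorem for
abelian schemes over a curve. If there is no isotrivial factor, then the
parameters at which some non-zero section vanishes have bounded height. One
would like to replace the zero section by an arbitrary subvariety $X$. The
height inequality of Gao and Habegger \cite{GH} does this for the intersections
of $X$ with torsion sections. Amoroso, Masser, and Zannier \cite{AMZ} did it
for finitely generated groups of sections of a torus. For the Mordell--Weil
group of a non-isotrivial abelian scheme the problem is open. So is the
relative Mordell--Lang Conjecture of Barroero, Capuano, Ge, and Tropeano
\cite[Conjecture~7.1]{BCGT}, which concerns the case where the intersections
are unlikely.

This paper falls short of solving these two problems. It proves bounded height
and finiteness, in arbitrary rank, for those intersections whose multiplicity
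exceeds a geometric threshold. For a family of curves of genus at least $2$
this covers every tangency.

Let $S$ be a smooth irreducible curve over $\IQbar$ with function field $K$.
Let $\pi\colon\cA\to S$ be an abelian scheme of relative dimension $g\ge1$ with
generic fiber $A$. A \textit{factor} of $A$ is a non-zero abelian subvariety of
$A_{\Kbar}$. It is \textit{elliptic} if it has dimension $1$, and
\textit{isotrivial} if it descends to $\IQbar$. \textit{We assume throughout
that $A$ has no isotrivial factor.} Then $\cA(S)=A(K)$ is finitely generated
by the Lang--N\'eron Theorem.

Let $X$ be a closed subscheme of $\cA$ with geometric generic fiber
$X_{\Kbar}$. For $\gamma\in\cA(S)$ and $s\in S(\IQbar)$, the \textit{order of
contact} $i_s(\gamma,X)$ is the length of $\gamma^{-1}(X)$ at $s$. It is
infinite precisely when $\gamma$ is contained in $X$. We call $\gamma$
\textit{tangent} to $X$ above $s$ if $i_s(\gamma,X)\ge2$.

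\begin{theorem}\label{thm:tangent}
Suppose that $A$ has no elliptic factor and that $X_{\Kbar}$ is smooth with
ample cotangent bundle. There is a finite set $\Sigma\subseteq S(\IQbar)$ such
that every $\gamma\in\cA(S)$ that is tangent to $X$ above a point outside
$\Sigma$ is contained in $X$.
\end{theorem}

For example, let $X$ be a non-isotrivial family of curves of genus $2$ inside
its Jacobian, and suppose that the latter has geometrically simple generic
fiber. The degree of the divisor $\gamma^*X$ grows quadratically in $\gamma$.
The theorem says that all these divisors are reduced outside one finite set.
The hypothesis on elliptic factors cannot be dropped, see
Remark~\ref{rem:elliptic}.

Buium \cite{BuiumABC} bounded orders of contact by a constant that depends on
the group of sections. Inequalities of $abc$ type, with an error term
proportional to the height of the section, are due to Yamanoi \cite{Yamanoi}
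for constant abelian varieties; see also the recent work of G.~Gao
\cite{GGao}. Tangencies between the multiples of a section of an elliptic
surface and the zero section were shown to lie in finitely many fibers by
Corvaja, Demeio, Masser, and Zannier \cite{CDMZ} and by Ulmer and Urz\'ua
\cite{UU}. Ottolini \cite{Ottolini} treated tangencies between a curve and the
flat subgroup schemes of an abelian scheme; see \cite{BCO} for split
semiabelian varieties. In our setting these finiteness theorems correspond to
$\dim X_{\Kbar}=0$, where Silverman's Theorem supplies the height bound.

If $\dim X_{\Kbar}>0$ one can encode the problem in the subvariety
$X\times\{(\gamma_1,\ldots,\gamma_r)\}$ of a fibered power of $\cA$. This
subvariety is degenerate in the sense relevant to Ge's Bounded Height Theorem
\cite{Ge}. Inside a fixed abelian variety, degenerate subvarieties are handled
by Vojta's method in \cite{OAI}. We take a different route, which uses that
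the family is not isotrivial.

We now describe the threshold. In \S\ref{sec:manin} we attach to $\cA$ an
integer $\ell\ge1$, which equals $1$ if the Kodaira--Spencer map is generically
an isomorphism. For $v=(v_1,\ldots,v_k)\in\Lie(A_{\Kbar})^k$ set
\[
X(v)=\bigl\{y\in X(\Kbar):\ y+\exp(v_1\tau+\cdots+v_k\tau^k)\in
X_{\Kbar}\bigl(\Kbar[\tau]/(\tau^{k+1})\bigr)\bigr\}.
\]

\begin{definition}\label{def:curved}
Let $k\ge1$. We call $X$ \textbf{$k$-curved} if $X(v)$ is finite for every
non-zero $v\in\Lie(A_{\Kbar})^k$ such that $v_j=0$ for all $j>\ell$.
\end{definition}

This property is unaffected by a finite base change, whereas the rank of
$\cA(S)$ can be made arbitrarily large by one. A \textit{coset} is a translate
of an abelian subvariety.

\begin{proposition}\label{prop:curved}
If $X_{\Kbar}$ is smooth with ample cotangent bundle, then $X$ is $1$-curved.
In general, $X$ is $k$-curved for some $k$ if and only if $X_{\Kbar}$ contains
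no coset of positive dimension.
\end{proposition}

Fix a symmetric relatively ample line bundle on $\cA$. It gives a fiberwise
N\'eron--Tate height $\hat h$ on $\cA(\IQbar)$ and a N\'eron--Tate height
$\hat h_K$ on $A(K)$. Let $h_S\ge1$ be a height on $S(\IQbar)$ as in
\S\ref{sec:heights}. Our main tool is the following inequality.

\begin{theorem}\label{thm:height}
Suppose that $X$ is $k$-curved. There are $c>0$ and a finite set
$\Sigma\subseteq S(\IQbar)$ such that
\begin{equation}\label{eq:main}
\hat h(\gamma(s))\le c\,h_S(s)\log\bigl(2+\hat h_K(\gamma)\bigr)
\end{equation}
for all $\gamma\in\cA(S)$ and all $s\in S(\IQbar)\setminus\Sigma$ with
$i_s(\gamma,X)>k$.
\end{theorem}

If $h_S(s)$ is large, then the left side of \eqref{eq:main} has the order of
magnitude of $h_S(s)\hat h_K(\gamma)$. This discrepancy drives the next
theorem. By Proposition~\ref{prop:curved} it contains
Theorem~\ref{thm:tangent}.

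\begin{theorem}\label{thm:finite}
Suppose that $X$ is $k$-curved and let
\[
\Sigma_k(X)=\{s\in S(\IQbar):\ k<i_s(\gamma,X)<\infty
\text{ for some }\gamma\in\cA(S)\}.
\]
\begin{enumerate}
\item[(i)] The set $\Sigma_k(X)$ has bounded height.
\item[(ii)] If $A$ has no elliptic factor, then $\Sigma_k(X)$ is finite.
\end{enumerate}
\end{theorem}

\subsection{Outline of the Proofs and Organization of the Paper}
After fixing notation in \S\ref{sec:notation} we prove
Proposition~\ref{prop:curved} in \S\ref{sec:curved}. The main argument has
three parts.

\medskip\noindent\textbf{Part 1: Affine Fibers of the Manin Map.}
The $k$-jets of sections of $\cA$ form an extension of $\cA$ by a vector group.
The projection to its largest vector quotient is a form of Manin's map
\cite{Manin}. In \S\ref{sec:affine} we show that the restriction of this map to
the jets of a $k$-curved subscheme has affine fibers. For curves and $k=1$ this
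idea goes back to Grauert's proof \cite{Grauert} of the Mordell Conjecture over
function fields. The use of higher jets follows Buium \cite{BuiumLang}.

\medskip\noindent\textbf{Part 2: The Height at Infinity.}
On Serre's compactification \cite{Serre} of a vector extension, translations
and doubling preserve the divisor at infinity. So the height attached to this
divisor grows only logarithmically along a finitely generated group. On an
affine subvariety it bounds every other height. This gives
Theorem~\ref{thm:height} in \S\ref{sec:ineq}. In \S\ref{sec:galois} we deduce
that the points of $\Sigma_k(X)$ have bounded height and large Galois orbits.

\medskip\noindent\textbf{Part 3: Counting.}
We finish with the strategy of Pila and Zannier \cite{PZ}, in the relative form
due to Masser and Zannier \cite{MZ}. Many conjugate contacts produce a
semi-algebraic family of leaves of the Betti foliation, all of which touch a
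translate of $X$. In \S\ref{sec:leaves} we exclude such a family by functional
transcendence. The proof is completed in \S\ref{sec:count}.

\section{Notation}\label{sec:notation}

We regard $\IQbar$ as a subfield of $\IC$. Removing finitely many points from
$S$ does not change $\cA(S)$ and does not affect our theorems, so we do this
freely. In particular we assume that $S$ is affine, that it carries an \'etale
function $t$, and that a basis of $\Lie(\cA/S)$ is fixed. Constants implied by
$\ll$ and $O(\cdot)$ never depend on the varying section or point.

\subsection{Heights}\label{sec:heights}
For a quasi-projective variety $T$ over $\IQbar$ we let $h_T$ be $1$ plus the
absolute logarithmic Weil height $h$ with respect to an immersion into
projective space. We use the following forms of the Height Machine
\cite[Chapter~2]{BG}.

\begin{enumerate}
\item[(H1)] If $\varphi\colon T'\to T$ is a morphism, then
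$h_T\circ\varphi\ll h_{T'}$.
\item[(H2)] Let $p\colon P\to T$ be projective. A line bundle $\cN$ on $P$ has
a height $h_{\cN}$ on $P(\IQbar)$, well-defined up to $O(h_T\circ p)$. It is
additive in $\cN$ and compatible with pull-back. Global sections
$\varphi_0,\ldots,\varphi_N$ of $\cN$ satisfy
\[
h([\varphi_0(x):\cdots:\varphi_N(x)])\le h_{\cN}(x)+O(h_T(p(x)))
\]
away from their common zeros.
\end{enumerate}
To obtain (H2), extend the data to projective compactifications. Two extensions
of $\cN$ differ by a divisor lying above the boundary of $T$, and the poles of
the $\varphi_i$ lie there too. The height attached to such a divisor is
$O(h_T\circ p)$ on $P(\IQbar)$.

The Silverman--Tate Theorem \cite[Theorem~A]{Silverman} and (H1) give
\begin{equation}\label{eq:ST}
\hat h\ll h_{\cA}\quad\text{on }\cA(\IQbar).
\end{equation}

Let $\gamma_1,\ldots,\gamma_r$ be a basis of $\cA(S)$ modulo torsion. For
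$n\in\IZ^r$ we write $\gamma_n=\sum_i n_i\gamma_i$. As $A$ has no isotrivial
factor, $\hat h_K$ is positive definite on $\cA(S)\otimes\IR$. So
$\hat h_K(\gamma_n)$ is comparable to $|n|^2$.

The torsion subgroup of $\cA(S)$ is finite, and a translate of a $k$-curved
subscheme is $k$-curved. Hence it suffices to prove Theorems~\ref{thm:height}
and~\ref{thm:finite} for the sections $\gamma_n$. We consider only these from
now on.

\subsection{Jets and the Manin Map}\label{sec:manin}
Let $T$ be an $S$-scheme and
$T_k=T\times\operatorname{Spec}\IQbar[\tau]/(\tau^{k+1})$. Since $t$ is
\'etale, $T\to S$ has a unique extension $T_k\to S$ under which $t$ pulls back
to $t+\tau$. If $Y$ is quasi-projective over $S$, then
$T\mapsto\operatorname{Hom}_S(T_k,Y)$ is represented by an $S$-scheme $J^kY$.
Its formation commutes with \'etale base change on $S$.

The scheme $J^k\cA$ is a commutative group scheme over $S$ and $J^kX$ is closed
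in it. Taking jets is a homomorphism $j^k\colon\cA(S)\to J^k\cA(S)$, and
\[
i_s(\gamma,X)>k\quad\text{if and only if}\quad j^k\gamma(s)\in J^kX.
\]
The map $(v_1,\ldots,v_k)\mapsto\exp(\sum_jv_j\tau^j)$ yields an exact sequence
\[
0\to(\Ga^g)^k\to J^k\cA\to\cA\to0.
\]

Let $J^kA$ be the generic fiber of $J^k\cA$. We have
$\operatorname{Ext}(A,\Ga)=H^1(A,\cO_A)$, so the class of $J^kA$ is a linear
map $H^1(A,\cO_A)^\vee\to(K^g)^k$. For $k=1$ it is the Kodaira--Spencer map.
Let $V_k$ be its image. The push-out of the extension to $(K^g)^k/V_k$ splits.
So the quotient map extends to a homomorphism from $J^kA$ to this vector group.
For any given $k$ we may shrink $S$ and spread it out to the \textit{Manin map}
\[
M\colon J^k\cA\to\Ga^q\times S,\qquad q=gk-\dim V_k.
\]

Truncation maps $V_{k+1}$ onto $V_k$, and $\dim V_k\le g$. We define $\ell$ as
the least positive integer for which $\dim V_\ell$ is maximal. Then
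$V_k\to V_\ell$ is bijective for $k\ge\ell$. Hence there are linear maps
$\lambda_j$ with
\begin{equation}\label{eq:lambda}
v_j=\lambda_j(v_1,\ldots,v_\ell)\quad\text{for all $v\in V_k$ and
$\ell<j\le k$.}
\end{equation}

\section{Proof of Proposition~\ref{prop:curved}}\label{sec:curved}

The sets $X(v)$ are Zariski closed. Suppose that $X_{\Kbar}$ is smooth, $k=1$,
$v\ne0$, and $X(v)$ contains a curve $C$. Then $v$ is a nowhere vanishing
section of the tangent bundle of $X_{\Kbar}$ along $C$. So the cotangent bundle
has a trivial quotient on $C$ and is not ample. This proves the first claim.

If $X_{\Kbar}$ contains a coset $y+B$ with $B\ne0$, then
$X(v_1,0,\ldots,0)$ contains $y+B$ for every $v_1\in\Lie(B)$. So $X$ is not
$k$-curved for any $k$.

Conversely, suppose that there is no such coset. For $k\ge\ell$ consider the
pairs $(y,v)$ with $v\in\Lie(A_{\Kbar})^\ell\setminus\{0\}$ and
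$y\in X(v,0,\ldots,0)$. As $k$ grows these form a decreasing sequence of closed
subsets of a fixed variety, so the sequence stabilizes. Suppose that $(y,v)$
lies in all of them and embed $\Kbar$ in $\IC$. Then
$\tau\mapsto y+\exp(\sum_{j\le\ell}v_j\tau^j)$ is a non-constant entire curve
in $X_{\Kbar}(\IC)$. Its Zariski closure is a coset by the Bloch--Ochiai
Theorem, a contradiction. So these subsets are empty for large $k$, and then
$X$ is $k$-curved.\qed

\section{Affine Fibers of the Manin Map}\label{sec:affine}

In this section $F\supseteq\Kbar$ is any algebraically closed field. By
constructibility, the condition in Definition~\ref{def:curved} persists when
$\Kbar$ is replaced by $F$.

\begin{lemma}\label{lem:nocurve}
For $k\ge1$ the group $(J^kA)_F$ contains no complete curve.
\end{lemma}
\begin{proof}
The morphism $J^kA\to J^1A$ is affine, so we may assume $k=1$. A translate of a
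complete irreducible curve generates a non-zero abelian subvariety of
$(J^1A)_F$. It meets the vector part trivially. So it is the image of a
homomorphic section $\sigma$ over an abelian subvariety $B\ne0$ of $A_F$.

The subvariety $B$ is defined over $\Kbar$, and there is a homomorphism
$\psi\colon A_{\Kbar}\to B$ that restricts to multiplication by some $N\ge1$ on
$B$. Now $J^1(\psi)\circ\sigma$ lifts $[N]$ to $(J^1B)_F$. Hence the class of
the extension $J^1B$ is killed by $N$, and so it is zero. Thus the
Kodaira--Spencer map of $B$ vanishes and $B$ is isotrivial. This contradicts
our standing assumption.
\end{proof}

\begin{proposition}\label{prop:affine}
Suppose that $X$ is $k$-curved and let $b\in F^q$. Then
$Z=(J^kX)_F\cap M^{-1}(b)$ is affine.
\end{proposition}
\begin{proof}
We first compactify $J=(J^kA)_F$. Cover $A_F$ by affine open sets $U$ with
sections $\sigma_U\colon U\to J$. The points of $J$ above $U$ are
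\[
\sigma_U(y)+\exp\Bigl(\sum_{j=1}^kv_j\tau^j\Bigr),
\qquad y\in U,\quad v_j\in F^g.
\]
A change of section replaces $v_j$ by $v_j+c_j(y)$ with $c_j$ regular.

Give the coordinates of $v_j$ the weight $j$ and add a variable $v_0$ of weight
$1$. Let $W$ be the resulting weighted projective space and
$W_\infty=\{v_0=0\}$. We glue the varieties $U\times W$ by the graded
substitutions $v_j\mapsto v_j+c_j(y)v_0^j$. This yields a complete variety
$\overline J\supseteq J$.

For $N=k!$ the sheaf $\cO_W(N)$ is invertible and ample, and $v_0^N=0$ defines
a Cartier divisor $D$ on $\overline J$ with complement $J$. The substitutions
are the identity modulo $v_0$. So the support of $D$ is $A_F\times W_\infty$,
and there $\cO(D)$ is the pull-back of an ample line bundle on $W_\infty$.

Let $\overline Z$ be the closure of $Z$ in $\overline J$. We claim that every
point $(y,[v])$ of $\overline Z\cap D$ satisfies
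\begin{equation}\label{eq:boundary}
v_j=0\ \text{ for all }j>\ell\qquad\text{and}\qquad y\in X(v).
\end{equation}

Let $j>\ell$. By \eqref{eq:lambda} the linear map
$v_j-\lambda_j(v_1,\ldots,v_\ell)$ vanishes on $V_k$. So on $M^{-1}(b)$ it
equals a regular function of $y$. In this equation $v_j$ is the only term of
weight $j$, and all other terms have smaller weight. Homogenizing and setting
$v_0=0$ gives $v_j=0$.

Next let $f$ be a regular function on a neighborhood of $y$ in $\cA$ that lies
in the ideal of $X$. After shrinking $U$ around $y$ we have a Taylor expansion
\[
f(\sigma_U(y)+\exp w)=\sum_\alpha a_\alpha(y,\tau)w^\alpha,
\qquad a_\alpha\in\cO(U)[\tau]/(\tau^{k+1}).
\]
The $a_\alpha(y,0)$ are the Taylor coefficients of $w\mapsto f(y+\exp w)$ on
the fixed abelian variety $A_F$. Substitute $w=\sum_jv_j\tau^j$ and let
$f_i(y,v)$ be the coefficient of $\tau^i$, for $0\le i\le k$. It vanishes on
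$Z$ and has weight at most $i$ in $v$. Its part of weight $i$ is the
coefficient of $\tau^i$ in $f(y+\exp\sum_jv_j\tau^j)$, computed on $A_F$. This
part vanishes on $\overline Z\cap D$, and \eqref{eq:boundary} follows.

As $X$ is $k$-curved, the proper map from $\overline Z\cap D$, with its reduced
structure, to $W_\infty$ has finite fibers. Thus $\cO(D)$ is ample on
$\overline Z\cap D$.

Let $Y\subseteq\overline Z$ be an irreducible closed subvariety of dimension
$d\ge1$. If $Y\subseteq D$, then $D^d\cdot Y>0$. Otherwise $Y$ still meets $D$
by Lemma~\ref{lem:nocurve}. So $D\cdot Y$ is a non-zero effective cycle on
$\overline Z\cap D$, and again $D^d\cdot Y>0$. By the Nakai--Moishezon
Criterion $D$ is ample on $\overline Z$. Hence $Z=\overline Z\setminus D$ is
affine.
\end{proof}

\section{The Height Inequality}\label{sec:ineq}

\subsection{Affine Subvarieties of a Vector Extension}
Consider any extension of commutative group schemes over $S$,
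\[
0\to\Ga^m\to\cG\xrightarrow{\ \rho\ }\cA\to0.
\]
Let $\xi_1,\ldots,\xi_r\in\cG(S)$ and write $\xi_n=\sum_in_i\xi_i$ for
$n\in\IZ^r$.

The $\Ga^m$-torsor $\cG$ over $\cA$ is locally trivial in the Zariski topology.
Replacing its fiber $\IA^m$ by $\IP^m$ gives Serre's compactification
$\overline\cG$, which is projective over $S$. Let $E$ be the divisor at
infinity and let $h_E$ be the height attached to $\cO(E)$ by (H2).

\begin{lemma}\label{lem:log}
We have $|h_E(\xi_n(s))|\ll h_S(s)\log(2+|n|)$ for all $n\in\IZ^r$ and
$s\in S(\IQbar)$.
\end{lemma}
\begin{proof}
Let $\varphi$ be doubling on $\cG$ or translation by one of the $\pm\xi_i$. In
local trivializations $\varphi$ acts on the fibers $\IA^m$ by affine maps whose
linear part is the scalar $2$ or $1$. So it extends to an $S$-morphism
$\overline\cG\to\overline\cG$ with $\varphi^*E=E$. By (H2),
\[
|h_E(\varphi(x))-h_E(x)|\ll h_S(s)\quad\text{for all }x\in\cG_s(\IQbar).
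\]
Likewise $|h_E|\ll h_S$ along the zero section. Using the binary expansions of
the $n_i$, we reach $\xi_n$ from $0$ by applying $O(\log(2+|n|))$ such maps.
\end{proof}

\begin{proposition}\label{prop:vector}
Let $T$ be a quasi-projective variety with a morphism to $S$ and let
$\mathcal Z\subseteq\cG\times_ST$ be closed. Suppose that the geometric fibers
of $\mathcal Z\to T$ are affine at all points of $T$ that lie above the generic
point of $S$. Then there is a finite set $\Sigma\subseteq S(\IQbar)$ such that
\[
\hat h(\rho(\xi_n(s)))\ll h_T(b)+h_S(s)\log(2+|n|)
\]
whenever $s\notin\Sigma$ and $(\xi_n(s),b)\in\mathcal Z(\IQbar)$.
\end{proposition}
\begin{proof}
A morphism of finite type with affine geometric generic fiber is affine over a
dense open subset of its target \cite[2.7.1 and 8.10.5]{EGA}. By Noetherian
induction we can therefore partition $T$ into finitely many locally closed
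subvarieties $T'$ of two kinds. Either $T'$ lies above one closed point of $S$,
which we put into $\Sigma$. Or else $T'$ and the reduced preimage $Z'$ of $T'$
in $\mathcal Z$ are both affine.

Fix $T'$ of the second kind. Choose a closed immersion
$(\varphi_1,\ldots,\varphi_N)\colon Z'\to\IA^N$ and use it to define $h_{Z'}$.
Let $P$ be the closure of $Z'$ in $\overline\cG\times_ST'$, and let $e$ be the
pull-back to $P$ of the canonical section of $\cO(E)$. Then $Z'=\{e\ne0\}$. So
for some $a\ge1$ all $\varphi_ie^a$ extend to sections of $\cO(aE)$ on $P$.

We apply (H2) to $e^a,\varphi_1e^a,\ldots,\varphi_Ne^a$ and find
\[
h_{Z'}(x,b)\le a\,h_E(x)+O(h_T(b))\quad\text{for all }(x,b)\in Z'(\IQbar).
\]
On the other hand, \eqref{eq:ST} and (H1), applied to $Z'\to\cA$, give
$\hat h(\rho(x))\ll h_{Z'}(x,b)$. We conclude by Lemma~\ref{lem:log}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:height}}
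We take $\cG=J^k\cA$, $\xi_i=j^k\gamma_i$, and $T=\IA^q\times S$. Let
$\mathcal Z$ be the graph of the restriction of $M$ to $J^kX$. The hypothesis
of Proposition~\ref{prop:vector} holds by Proposition~\ref{prop:affine}.

Suppose that $i_s(\gamma_n,X)>k$. Then $(\xi_n(s),b)\in\mathcal Z$ with
\[
b=M(\xi_n(s))=\sum_in_iM(\xi_i(s)).
\]
The coordinates of the $M\circ\xi_i$ are fixed regular functions on $S$. Hence
$h_T(b)\ll h_S(s)+\log(2+|n|)$. For $s$ outside a finite set we obtain
\begin{equation}\label{eq:mainn}
\hat h(\gamma_n(s))\ll h_S(s)\log(2+|n|).
\end{equation}
This is \eqref{eq:main}, because $|n|^2\ll\hat h_K(\gamma_n)$.\qed

\section{Bounded Height and Large Galois Orbits}\label{sec:galois}

For $s\in S(\IQbar)$ let $Q_s$ be the positive semi-definite quadratic form on
$\IR^r$ with $Q_s(n)=\hat h(\gamma_n(s))$ for $n\in\IZ^r$. We may assume
$r\ge1$.

\begin{proof}[Proof of Theorem~\ref{thm:finite}(i)]
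By Silverman's Limit Theorem \cite[Theorem~B]{Silverman}, the form $Q_s/h_S(s)$
converges to a positive multiple of $n\mapsto\hat h_K(\gamma_n)$ as
$h_S(s)\to\infty$. The limit is positive definite. So there is $c_0$ such that
$Q_s(n)\gg h_S(s)|n|^2$ whenever $h_S(s)\ge c_0$.

Suppose that $h_S(s)\ge c_0$, that $s$ is outside the finite set of
Theorem~\ref{thm:height}, and that $k<i_s(\gamma_n,X)<\infty$. Then
\eqref{eq:mainn} gives $|n|^2\ll\log(2+|n|)$. This leaves finitely many $n$.
Each $\gamma_n$ not contained in $X$ meets $X$ above finitely many points.
\end{proof}

For the rest of the paper we assume that $A$ has no elliptic factor. We fix a
number field $K_0$ over which $S$, $\cA$, its line bundle, $X$, and the
$\gamma_i$ are defined. We write $d(s)=[K_0(s):K_0]$.

\begin{lemma}\label{lem:injective}
For all but finitely many $s\in S(\IQbar)$, the points $\gamma_n(s)$ with
$n\ne0$ all have infinite order.
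\end{lemma}
\begin{proof}
We use a theorem of Barroero and Capuano \cite[Theorem~1.1]{BC}. Let $C$ be an
irreducible curve in an abelian scheme over $S$, all defined over $\IQbar$.
Suppose that $C$ lies in no proper subgroup scheme, even after a finite base
change. Then $C$ meets the union of the flat subgroup schemes of codimension at
least $2$ in a finite set.

Let $\sigma=(\gamma_1,\ldots,\gamma_r)$. The identity component of the Zariski
closure of $\IZ\sigma$ in $A^r$ extends to an abelian scheme $\cB$. Some
multiple $N\sigma$ with $N\ge1$ is a section of $\cB$, and the theorem applies
to its image.

For $n\ne0$ the homomorphism $\cB\to\cA$, $x\mapsto\sum_in_ix_i$, is non-zero.
Its image has relative dimension at least $2$. So its kernel is a flat subgroup
scheme of codimension at least $2$. If $\gamma_n(s)$ has finite order, then
$N\sigma(s)$ lies in the kernel attached to a non-zero multiple of $n$.
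\end{proof}

\begin{proposition}\label{prop:galois}
Suppose that $X$ is $k$-curved. There is $\kappa>0$ such that, for $s$ outside
a finite set, $k<i_s(\gamma_n,X)<\infty$ implies $|n|\ll d(s)^\kappa$.
\end{proposition}
\begin{proof}
We need a lower bound for the N\'eron--Tate height. Let $B$ be an abelian
variety of dimension $g$ with a symmetric ample line bundle, both over a number
field of degree $d$. Let $h_F(B)$ be its stable Faltings height. Then every
rational point of infinite order has N\'eron--Tate height at least
\[
c_1\bigl(d\max\{1,h_F(B)\}\bigr)^{-c_2},
\]
where $c_1,c_2>0$ depend only on $g$. We refer to Gaudron and R\'emond
\cite{GR}; bounds of this kind go back to Masser \cite{Masser} and David
\cite{David}.

By Theorem~\ref{thm:finite}(i), $h_S(s)$ is bounded. Hence $h_F(\cA_s)$ is
bounded from above, and the coefficients of $Q_s$ are bounded by \eqref{eq:ST}
and (H1). We discard the exceptions in Lemma~\ref{lem:injective} and
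Theorem~\ref{thm:height}. Then $Q_s\gg d(s)^{-c_2}$ on $\IZ^r\setminus\{0\}$.

Minkowski's Theorem gives $\det Q_s\gg d(s)^{-c_2r}$. The eigenvalues of $Q_s$
are bounded from above, so the least one is $\gg d(s)^{-c_2r}$. Now
\eqref{eq:mainn} yields $|n|^2\ll d(s)^{c_2r}\log(2+|n|)$, and we may take
$\kappa=c_2r$.
\end{proof}

\section{Leaves of the Betti Foliation that Touch a Subvariety}
\label{sec:leaves}

In this section we work over $\IC$. Let $\Delta\subseteq S(\IC)$ be a small
disc, which we identify with its image under $t$. Let
$\exp_t\colon\IC^g\to\cA_t(\IC)$ be the exponential map in our basis of
$\Lie(\cA/S)$. Let $\Omega(t)$ be a holomorphic $g\times2g$ matrix whose
columns are a basis of its kernel. The local leaves of the Betti foliation, see
\cite{GH}, are the holomorphic sections
\[
\beta_m\colon t\mapsto\exp_t(\Omega(t)m),\qquad m\in\IR^{2g}.
\]
Orders of contact make sense for holomorphic sections as well.

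\begin{lemma}\label{lem:AS}
Let $t(u)\in\Delta$ and $z(u)\in\IC^g$ be holomorphic on a disc, with $t(u)$
non-constant, and put $y(u)=\exp_{t(u)}z(u)$. Suppose that no non-zero multiple
of $y$ lies in a proper abelian subscheme of $\cA$, even after a finite base
change. Let $F$ be the field of meromorphic functions of $u$ generated by
$\IC(S)$ and by the periods of the first and second kind of $\cA$, all
evaluated at $t(u)$. Then $\trdeg_FF(y,z)\ge g$.
\end{lemma}
\begin{proof}
Let $G_0$ be the connected algebraic monodromy group of $\cA$. The
Gauss--Manin connection has regular singularities, so
$\trdeg_\IC F=1+\dim G_0$.

Let $Y$ be a smooth dense open subset of the Zariski closure of the image of
$y$ in $\cA$. It dominates $S$. So $\cA\times_SY$ has no isotrivial factor and
its connected monodromy group is $G_0$. By hypothesis, the multiples of its
tautological section are Zariski dense. This section defines a $1$-motive over
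$Y$, and hence a variation of mixed Hodge structures. By Andr\'e's theorem
\cite[Theorem~3]{Andre}, the algebraic monodromy group $G$ of this variation
has dimension $\dim G_0+2g$.

We now use the Ax--Schanuel Theorem for period torsors \cite[Theorem~1.1]{BT};
see also \cite[Theorem~A]{BCFN}. It implies the following. Let $\Pi$ be the
matrix comparing an algebraic basis of the variation with a flat one, along a
non-constant holomorphic curve $y$ that is Zariski dense in $Y$. Then
\[
\trdeg_\IC\IC(y,\Pi)\ge1+\dim G.
\]

In our case the non-constant entries of $\Pi$ are the periods of $\cA$, the $g$
entries of $z$, and $g$ incomplete integrals of the second kind. Hence
\[
1+\dim G_0+2g\le(1+\dim G_0)+\trdeg_FF(y,z)+g.\qedhere
\]
\end{proof}

A $k$-curved subscheme has the following property, over every algebraically
closed extension of the function field of $S$.
\begin{enumerate}
\item[$(*)$] For each non-zero $v\in\Lie(A)$, only finitely many points $y$ of
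the generic fiber satisfy $y+\exp(v\tau)\in X$ modulo $\tau^{k+1}$.
\end{enumerate}
This property is preserved by finite base change, by translation, and by
scheme-theoretic intersection with an abelian subscheme.

The pairs $(y,[v])$ that satisfy the congruence in $(*)$ inside their fiber
form a closed subset of $\cA\times\IP^{g-1}$. It is proper over
$S\times\IP^{g-1}$, with finite fibers above the generic point of $S$. So after
removing finitely many algebraic points from $S$, the analog of $(*)$ holds in
every complex fiber. We may and do assume that no complex fiber of our
$k$-curved $X$ contains a coset of positive dimension.

\begin{proposition}\label{prop:leaves}
Let $X'\subseteq\cA_\IC$ be a closed subscheme that satisfies $(*)$ and has no
coset of positive dimension in any complex fiber. Let $m\colon I\to\IR^{2g}$
and $t\colon I\to\Delta$ be real analytic on an open interval $I$, with $m$
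semi-algebraic. If
\[
i_{t(u)}(\beta_{m(u)},X')>k\quad\text{for all }u\in I,
\]
then $m$ is constant.
\end{proposition}
\begin{proof}
Assume that $m$ is not constant and set $y(u)=\beta_{m(u)}(t(u))$, a point of
$X'$. If $t(u)$ is constant, then $y$ is the exponential of a non-constant
semi-algebraic arc in one fiber. By Ax's Theorem \cite{Ax} its Zariski closure
is a coset of positive dimension, which is excluded. So $t(u)$ is not constant.
We shrink $I$ and $\Delta$ as needed and extend $m,t,y$ holomorphically in $u$.

\smallskip\noindent\textbf{Step 1: Reduction to the case where $y$ generates.}
After a finite base change all abelian subvarieties of the geometric generic
fiber extend to abelian subschemes. Let $\cB$ be the smallest one that contains
a non-zero multiple of $y$. By continuity there is $m_0\in\mathbb Q^{2g}$ such
that $m(u)-m_0$ lies in the real span of the period lattice of $\cB$ for all
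$u\in I$.

After a further base change $\beta_{m_0}$ is a torsion section. The leaves
$\beta_{m(u)-m_0}$ lie in $\cB$. We replace $\cA$, $X'$, and $m$ by $\cB$,
$(X'-\beta_{m_0})\cap\cB$, and $m-m_0$. This preserves the orders of contact
and property $(*)$. Since $m$ is not constant we have $\cB\ne0$. As there is no
elliptic factor, the new relative dimension $g$ is at least $2$.

\smallskip\noindent\textbf{Step 2: The arc is generic in a divisor.}
Lemma~\ref{lem:AS} now applies with $z=\Omega m$. Let $F'$ be an algebraic
closure of $F(u)$. The entries of $m$ and of its derivative $m'$ are algebraic
functions of $u$. So $z$ and $v=\Omega m'$ have entries in $F'$. Moreover
$v\ne0$, since $\Omega(t)$ is injective on $\IR^{2g}$. The lemma gives
\[
\trdeg_{F'}F'(y)\ge g-1.
\]
By $(*)$ the generic fiber of $X'$ has dimension at most $g-1$. Hence $y$ is a
generic point over $F'$ of an irreducible component $H$ of $X'_{F'}$, and
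$\dim H=g-1\ge1$. In particular, the Zariski closure $Y$ of the image of $y$ in
$\cA$ is a prime divisor and a component of $X'$.

\smallskip\noindent\textbf{Step 3: The divisor is invariant.}
Near the generic point of $Y$ the ideal of $X'$ is generated by $f^\mu$, where
$f$ is a local equation of $Y$ and $\mu\ge1$. If $\mu>k$, then every general
point of $H$ satisfies the congruence in $(*)$, in every direction. This is
impossible because $\dim H\ge1$. So $\mu\le k$.

Put $\Phi(t,m)=f(\exp_t(\Omega(t)m))$. For general $u\in I$, the function
$t\mapsto\Phi(t,m(u))^\mu$ vanishes at $t(u)$ to an order greater than
$k\ge\mu$. Therefore
\[
\Phi(t(u),m(u))=\frac{\partial\Phi}{\partial t}(t(u),m(u))=0.
\]
We differentiate the first equation with respect to $u$ and use the second.
This gives $(\partial_vf)(y)=0$, where $\partial_v$ is the invariant vector
field attached to $v$.

This vector field is defined over $F'$, and $y$ is generic in $H$ over $F'$. So
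$\partial_v$ is tangent to $H$, and its formal flow preserves $H$. Every
general point of $H$ thus satisfies the congruence in $(*)$ for the direction
$v$. This is a contradiction.
\end{proof}

\section{End of the Proof of Theorem~\ref{thm:finite}}\label{sec:count}

\begin{lemma}\label{lem:count}
Suppose that $X$ is $k$-curved. Let $C\subseteq S(\IC)$ be compact and
$\epsilon>0$. If $\gamma_n$ is not contained in $X$, then
\[
\#\{s\in C:\ i_s(\gamma_n,X)>k\}\ll_{C,\epsilon}(1+|n|)^\epsilon.
\]
\end{lemma}
\begin{proof}
We may assume that $C$ is a closed disc inside a disc $\Delta$ as in
\S\ref{sec:leaves}. Let $z_1,\ldots,z_r$ be holomorphic logarithms of
$\gamma_1,\ldots,\gamma_r$ on $\Delta$. For $(n,m)\in\IR^r\times\IR^{2g}$ set
\[
z_{n,m}(t)=\sum_in_iz_i(t)+\Omega(t)m.
\]
Choose $R$ so that every point of every fiber above $C$ has a logarithm of norm
at most $R$. Define
\[
\mathcal W=\{(n,m,t)\in\IR^r\times\IR^{2g}\times C:\
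|z_{n,m}(t)|\le R,\ \ i_t(\exp z_{n,m},X)>k\}.
\]

The compact set $C\times\{|z|\le R\}$ is covered by finitely many closed
polydiscs, near each of which the preimage of $X$ is cut out by finitely many
holomorphic functions $\phi$. The contact condition says that the functions
$\phi(t,z_{n,m}(t))$ and their first $k$ derivatives in $t$ vanish. These
expressions are polynomials in $(n,m)$ whose coefficients are restricted
analytic functions of $(t,z_{n,m}(t))$. So $\mathcal W$ is definable in the
o-minimal structure $\IR_{\mathrm{an}}$. Let $\mathcal M_n\subseteq\IR^{2g}$ be
the set of $m$ such that $(n,m,t)\in\mathcal W$ for some $t$.

Let $n\in\IZ^r$. We claim that $\mathcal M_n$ contains no semi-algebraic set of
positive dimension. Otherwise, definable choice and analytic cell decomposition
give real analytic arcs $m(u)$ and $t(u)$ with $(n,m(u),t(u))\in\mathcal W$,
where $m$ is semi-algebraic and non-constant. But
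$\exp z_{n,m}=\gamma_n+\beta_m$. This contradicts
Proposition~\ref{prop:leaves} for $X'=X-\gamma_n$.

We apply the Pila--Wilkie Theorem for definable families
\cite[Theorem~1.9]{PW}. It shows that $\mathcal M_n$ contains
$O_\epsilon(H^\epsilon)$ integral points of norm at most $H$, uniformly in
$n\in\IZ^r$ and $H\ge1$.

For each $s$ to be counted there is $m\in\IZ^{2g}$ with $(n,m,s)\in\mathcal W$
and $|m|\ll1+|n|$. A given integral $m$ arises from finitely many $s$, since
$\gamma_n$ is not contained in $X$. By o-minimality the finite fibers of
$\mathcal W\to\IR^r\times\IR^{2g}$ have bounded cardinality. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(ii)]
Fix a closed immersion $S\to\IA^N$ over $K_0$. Suppose that
$k<i_s(\gamma_n,X)<\infty$ and that $s$ is outside the finite set of
Proposition~\ref{prop:galois}. Let $s'$ range over the $d(s)$ conjugates of $s$
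over $K_0$. By part (i) and the definition of the height,
\[
\sum_{s'}\log\max\{1,|s'|\}\ll d(s).
\]
So at least half of these conjugates lie in a compact set $C\subseteq S(\IC)$
that does not depend on $s$. They all satisfy $i_{s'}(\gamma_n,X)>k$.

Lemma~\ref{lem:count} with $\epsilon=1/(2\kappa)$ and
Proposition~\ref{prop:galois} now give
\[
d(s)\ll(1+|n|)^{1/(2\kappa)}\ll d(s)^{1/2}.
\]
Thus $s$ has bounded degree and bounded height. By Northcott's Theorem there
are only finitely many such $s$.
\end{proof}

\begin{remark}\label{rem:elliptic}
Theorem~\ref{thm:tangent} fails in the presence of elliptic factors. Let
$\cA=\cE\times_S\cE'$ be a product of non-isotrivial elliptic schemes, and let
$X\subseteq\cA$ be a smooth family of curves of genus at least $2$. After a
base change there are a section $\delta$ of $X$ along which $X\to\cE'$ ramifies
and a section $P$ of $\cE$ of infinite order. The surface
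$\delta+(\cE\times0)$ meets $X$ with multiplicity at least $2$ along $\delta$.
So $\delta+(nP,0)$ is tangent to $X$ wherever $nP$ vanishes. Only finitely many
of these sections lie in $X$, and $P$ takes a torsion value above infinitely
many points \cite[Notes to Chapter~3]{Zannier}.
\end{remark}

\end{document}
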